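\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\RP{{\mathbb{RP}}}
\newcommand\SL{{\mathrm{SL}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Branched affine spheres and Anosov representations]{Branched affine spheres, projective bundles\\ and Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
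We give short proofs of the two principal theorems of a recent paper by Faraco and Rungi. The first provides branched real projective structures of hyperbolic affine sphere type with prescribed branching. We derive it from one scalar equation, without Higgs bundles, and we include the previously excluded total branching order $2g-2$. The second says that a non-Hitchin Anosov representation of a closed surface group into $\SL(3,\R)$ lies in the Barbot component. We regard the limit curve as a map from an $\RP^1$-bundle to an $\RP^2$-bundle and pull back the cubic relation in the cohomology of the latter. This computes the second Stiefel--Whitney class in one line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns representations of the fundamental group $\Gamma$ of a closed oriented surface $S$ of genus $g\ge2$ into $\SL(3,\R)$, and the branched geometric structures that realise them. Faraco and Rungi open their paper \cite{FR} with two theorems on this subject. Our aim is to prove both by simpler means. The first is an existence result, whose terminology is recalled in \S\ref{sec:background}.

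\begin{thma}\label{thm:A}
Let $X$ be a Riemann surface structure on $S$, with canonical bundle $K$. Each integer $n$ with $1\le n\le 3g-3$ is the total branching order of a family of branched projective structures of hyperbolic affine sphere type, with Blaschke metrics conformal to $X$. If $n<2g-2$, every effective divisor $D$ of degree $n$ is the branching divisor of such a family, parametrised by $H^0(X,K^3(-2D))\cong\C^{5g-5-2n}$.
\end{thma}

For $n\ne 2g-2$ this is \cite[Theorem A]{FR}. The second theorem locates the Anosov representations in the character variety, and combines \cite[Theorems B and G]{FR}.

\begin{thma}\label{thm:B}
Let $\rho\colon\Gamma\to\SL(3,\R)$ be an Anosov representation. If $\rho$ is not Hitchin, then it lies in the Barbot component, and $w_2(\rho)\equiv g-1\pmod 2$.
\end{thma}

Theorem \ref{thm:B} was obtained independently by Kassel--Nolte \cite[Corollary 1.1]{KN} and by Brum--Carvajales--Potrie \cite[Theorem 1.4]{BCP}. No result of \cite{FR,KN,BCP} is used in our proofs.

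\subsection{Cubic differentials and branched structures}
In \cite{FR}, which extends a construction of Baraglia \cite{Bara}, the structures in Theorem \ref{thm:A} come from cyclic Higgs bundles. One checks stability, obtains a harmonic metric from the Hitchin--Simpson theorem, and uses that this metric is diagonal and compatible with a real structure. The affine sphere is then found inside the flat bundle.

We go back to the method used for unbranched structures by Wang \cite{Wang}, Loftin \cite{Lof} and Labourie \cite{Lab07}, which is to solve for the Blaschke metric and then integrate. Call a pair $(D,q)$ \emph{admissible} if $D$ is an effective divisor on $X$, $q\in H^0(X,K^3(-2D))$, and either $q\neq0$ or $\deg D<2g-2$.

\begin{thma}\label{thm:C}
Every admissible pair $(D,q)$ determines a branched projective structure of hyperbolic affine sphere type with branching divisor $D$, whose Blaschke metric is conformal to $X$ and whose Pick differential is $-2q$.
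\end{thma}

Because $q$ vanishes on $2D$, both the equation for the metric and the linear system for the affine sphere can be written with coefficients that are smooth at the branch points. The former is an equation of Kazdan--Warner type \cite{KW}. Its solvability is known, see \cite{BW,Miy,Yu}, and Miyatake \cite{Miy} has applied such equations to cyclic Higgs bundles. We include a proof by explicit barriers, modelled on those of \cite{KW,Yu}. The resulting families contain those of \cite{FR}; see Remark \ref{rmk:higgs}.

\subsection{Anosov representations and projective bundles}
The three earlier proofs of Theorem \ref{thm:B} compute $w_2(\rho)$ from the limit curve in the manifold of full flags. Faraco and Rungi split the flat bundle over $T^1S$ into three line bundles and show that the middle one is orientable. They then evaluate a cup square by means of Bockstein homomorphisms and the torsion of $H^2(T^1S;\Z)$. Brum, Carvajales and Potrie construct an invariant essential circle in the space of oriented flags, identify the action on it, and compare its Euler class with $w_2(\rho)$. Kassel and Nolte prove a formula for all semisimple Lie groups, involving the homotopy class of the flag curve and a sign invariant, and show that the latter is trivial for $\mathrm{PSL}(n,\R)$.

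Our computation needs no flags, no transversality and no information about signs of eigenvalues. Let $V$ be the flat plane bundle of a Fuchsian representation into $\SL(2,\R)$ and let $E$ be the flat bundle of $\rho$. The limit curve in $\RP^2$ is a bundle map $\PP(V)\to\PP(E)$. With $A=H^*(S;\Z_2)$, it induces a homomorphism of $A$-algebras
\[
A[y]\big/\big(y^3+w_2(E)\,y\big)\longrightarrow A[x]\big/\big(x^2+w_2(V)\big).
\]
If the curve is not null-homotopic, the existence of this homomorphism forces $w_2(E)=w_2(V)$. The image of $y$ is the class called $\alpha$ in \cite{FR}. The device of pulling back the relation of a projective bundle is classical: it underlies parametrised Borsuk--Ulam theorems, see Dold \cite{Dold}.

If the curve is null-homotopic, then $\rho$ is Hitchin. This is due to Barbot \cite[\S6]{Barb}, and we reprove it by a standard convex hull argument. Apart from textbook material, we quote only the existence of limit maps and the classical facts about the character variety listed in \S\ref{ssec:components}. The earlier proofs rely on these as well.

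\subsection{Structure of the note}
Definitions and background are collected in \S\ref{sec:background}. Theorems \ref{thm:A} and \ref{thm:C} are proved in \S\ref{sec:construction}, and Theorem \ref{thm:B} in \S\ref{sec:anosov}. These two sections are independent of each other.

\section{Branched structures and surface group representations}\label{sec:background}

\subsection{Basic definitions}\label{ssec:definitions}
We follow the conventions of \cite{FR}. Let $D=\sum m_ip_i$ be an effective divisor on $S$ and let $\widetilde D$ be its lift to the universal cover $\widetilde S$. We use the same symbols for their supports. A \emph{branched projective structure} with \emph{branching divisor} $D$ is given by a representation $\rho\colon\Gamma\to\SL(3,\R)$ and a $\rho$-equivariant developing map $\widetilde S\to\RP^2$. This map must be a local diffeomorphism off $\widetilde D$, and topologically equivalent to $\zeta\mapsto\zeta^{m_i+1}$ near each lift of $p_i$. The \emph{total branching order} is $\deg D$.

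Let $f$ be an immersion of an oriented surface into $\R^3$, transverse to its position vector. Splitting its second derivatives as
\[
\partial_Y(f_*Z)=f_*(\widehat\nabla_YZ)+G(Y,Z)f
\]
defines a connection $\widehat\nabla$ and a symmetric form $G$. We call $f$ a \emph{hyperbolic affine sphere} (centred at $0$, with shape operator $-\mathrm{Id}$) if $G$ is positive definite with area form $\det(f_*\cdot,f_*\cdot,f)$. In that case $G$ is the \emph{Blaschke metric}, and the $(3,0)$-part of $\widehat\nabla G$ is the \emph{Pick differential}.

\begin{defn}\label{def:type}
A branched projective structure is of \emph{hyperbolic affine sphere type} if its developing map has a continuous $\rho$-equivariant lift $f\colon\widetilde S\to\R^3\setminus\{0\}$ such that
\begin{itemize}
\item[(i)] $f$ is a hyperbolic affine sphere off $\widetilde D$;
\item[(ii)] in a coordinate $z$ centred at any lift of $p_i$, the Blaschke metric is $|z|^{2m_i}|dz|^2$ times a smooth positive function.
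\end{itemize}
\end{defn}

\subsection{The Hitchin and Barbot components}\label{ssec:components}
Let $\mathfrak X_3(S)$ be the space of conjugacy classes of completely reducible representations $\Gamma\to\SL(3,\R)$. An arbitrary representation $\rho$ defines a point of $\mathfrak X_3(S)$ through its semisimplification. We write $w_2(\rho)\in H^2(S;\Z_2)\cong\Z_2$ for the second Stiefel--Whitney class of its flat bundle. Semisimplification does not change the underlying vector bundle, and so does not change $w_2$.

The \emph{Hitchin component} is the component containing the holonomies $\Gamma\to\mathrm{SO}_0(2,1)$ of hyperbolic structures. Its elements are irreducible \cite[Lemma 10.1]{Lab06}. We shall need two classical theorems.

\begin{thm}[Hitchin \cite{Hit}]\label{thm:hitchin}
Besides the Hitchin component, $\mathfrak X_3(S)$ has exactly two connected components, one for each value of $w_2$.
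\end{thm}

\begin{thm}[Goldman \cite{Gol}, Choi--Goldman \cite{CG}]\label{thm:goldman}
If the developing map of an unbranched real projective structure on $S$ is a diffeomorphism onto a bounded convex domain of an affine chart, then its holonomy is Hitchin.
\end{thm}

Fix a lift $\rho_o\colon\Gamma\to\SL(2,\R)$ of a Fuchsian representation, and let $V$ be its flat plane bundle. The Euler number of $V$ is $\pm(g-1)$, see \cite{Mil}, so that $w_2(V)\equiv g-1\pmod 2$. The \emph{Barbot component} is the component containing $\rho_o\oplus1$. As this representation is reducible, the Barbot component is the non-Hitchin component on which $w_2=w_2(V)$.

\section{Construction of branched affine spheres}\label{sec:construction}

We split the proof of Theorem \ref{thm:C} into three lemmas, which produce in turn the metric, the affine sphere and the branched charts. Throughout, $(D,q)$ is an admissible pair and $n=\deg D$. In a holomorphic chart $z=x+iy$ we choose a holomorphic function $\gamma$ with divisor $D$ and write
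\[
q=Q\,dz^3,\qquad Q=\gamma^2\nu.
\]
The function $\nu$ is holomorphic, since $q\in H^0(X,K^3(-2D))$.

\subsection{The conical Blaschke metric}
We use the method of sub- and supersolutions in the following form \cite[Chapter V, Proposition 1.1]{SY}. Let $\Delta$ be a positive constant multiple of the Laplacian $\operatorname{div}\operatorname{grad}$ of a closed Riemannian manifold, and let $N(u)$ depend smoothly on the point and on $u\in\R$. If smooth functions $u_-\le u_+$ satisfy $\Delta u_-\ge N(u_-)$ and $\Delta u_+\le N(u_+)$, then $\Delta u=N(u)$ has a smooth solution.

\begin{lem}\label{lem:metric}
There is a unique conformal metric $G=2\lambda|dz|^2$ on $X\setminus D$ such that, in every chart of $X$, we have $\lambda=|\gamma|^2e^w$ with $w$ smooth and
\begin{equation}\label{eq:wang}
w_{z\bar z}=|\gamma|^2e^{w}-|\nu|^2e^{-2w}.
\end{equation}
\end{lem}

\begin{proof}
Fix a smooth conformal metric $\sigma|dz|^2$ on $X$ and a Hermitian metric on $\mathcal O_X(D)$. Let $a$ be the squared norm of the canonical section, so that locally $a=|\gamma|^2k$ with $k$ smooth and positive. We look for $\lambda=\sigma ae^u$ with $u\in C^\infty(X)$, that is, $w=u+\log(\sigma k)$. With $\Delta=\sigma^{-1}\partial_z\partial_{\bar z}$, equation \eqref{eq:wang} becomes
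\[
\Delta u=N(u):=ae^u-be^{-2u}-c,\qquad\text{where}\quad b=\frac{|Q|^2}{\sigma^3a^2}=\frac{|\nu|^2}{\sigma^3k^2},\quad c=\Delta\log(\sigma k).
\]
The functions $a\ge0$, $b\ge0$ and $c$ are globally defined and smooth. Since $\sigma k$ is a Hermitian metric on $K^{-1}(D)$, the curvature formula for the degree gives $\int_X c\,\sigma\,dx\,dy=\pi(2g-2-n)$.

For $\varphi\in C^\infty(X)$, let $\langle\varphi\rangle$ be its mean value and let $v_\varphi$ solve $\Delta v_\varphi=\varphi-\langle\varphi\rangle$. After adding a constant we may assume $v_\varphi\ge0$. Note that $\langle a\rangle>0$. For $t\ge1$ large enough, the function $u_+=tv_a+\log t\ge0$ satisfies
\[
\Delta u_+=ta-t\langle a\rangle\le ta-b-c\le N(u_+).
\]
If $q\ne0$, then $\langle b\rangle>0$, and for large $t$ the function $u_-=-tv_b-\log t\le0$ satisfies
\[
\Delta u_-=t\langle b\rangle-tb\ge a-c-tb\ge N(u_-).
\]
If $q=0$, then $\langle c\rangle>0$ by admissibility, and for large $t$ the function $u_-=-v_c-\log t\le0$ satisfies
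\[
\Delta u_-=\langle c\rangle-c\ge a/t-c\ge N(u_-).
\]
Thus a solution exists in both cases. If $u$ and $u'$ are two solutions, then
\[
0\ge\int_X(u-u')\,\Delta(u-u')\ge\int_Xa\,(u-u')(e^u-e^{u'}).
\]
Hence $u=u'$ on the dense set where $a>0$, and so everywhere.
\end{proof}

\subsection{Integrating the structure equations}
In each chart, consider the following linear system for a real function $f$ and a complex function $p$:
\begin{equation}\label{eq:system}
\begin{aligned}
df&=\gamma p\,dz+\bar\gamma\bar p\,d\bar z,\\
dp&=\big(w_zp+\nu e^{-w}\bar p\big)\,dz+\bar\gamma e^wf\,d\bar z.
\end{aligned}
\end{equation}
Its coefficients are smooth across $D$. Off $D$ we can eliminate $p=f_z/\gamma$, and the system becomes
\begin{equation}\label{eq:structure}
f_{zz}-(\log\lambda)_zf_z=\frac{Q}{\lambda}f_{\bar z},\qquad f_{z\bar z}=\lambda f.
\end{equation}
The left-hand sides are the components of the Hessian of $f$ with respect to $G$. Thus \eqref{eq:structure} depends neither on the chart nor on the choice of $\gamma$.

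\begin{lem}\label{lem:sphere}
There are a representation $\rho\colon\Gamma\to\SL(3,\R)$ and a smooth $\rho$-equivariant map $f\colon\widetilde X\to\R^3$ with the following properties.
\begin{itemize}
\item[(i)] In every chart, $f$ solves \eqref{eq:system} together with a smooth $\C^3$-valued function $p$, and $(f,\operatorname{Re}p,\operatorname{Im}p)$ is a basis of $\R^3$ at every point.
\item[(ii)] Off $\widetilde D$, the map $f$ is a hyperbolic affine sphere with Blaschke metric $G$ and Pick differential $-2q$.
\end{itemize}
\end{lem}

\begin{proof}
We check the two compatibility conditions of \eqref{eq:system}. The first asks that $(\gamma p)_{\bar z}=|\gamma|^2e^wf$ be real, which it is. The second asks for the vanishing of
\[
\big(w_zp+\nu e^{-w}\bar p\big)_{\bar z}-\big(\bar\gamma e^wf\big)_z=\big(w_{z\bar z}+|\nu|^2e^{-2w}-|\gamma|^2e^w\big)\,p,
\]
which is \eqref{eq:wang}. By the Frobenius theorem, on any coordinate disc there is exactly one solution with a given value $(f,p)\in\R\times\C$ at a given point. On a punctured disc, too, a solution is determined by its value at one point, so it extends across the puncture. Hence the smooth real functions that satisfy \eqref{eq:structure} off $D$ form a locally constant sheaf of three-dimensional vector spaces on all of $X$.

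Take a basis of the global sections of its lift to $\widetilde X$ as the components of $f$. This gives (i). Deck transformations preserve the space of sections, so $f$ is equivariant under a representation $\rho\colon\Gamma\to\mathrm{GL}(3,\R)$.

The system satisfied by the frame $(f,p,\bar p)$ has trace $w_z\,dz+w_{\bar z}\,d\bar z=dw$. Therefore $\det(f,p,\bar p)$ is locally a non-zero constant multiple of $e^w$. It follows that $\det(f_x,f_y,f)/2\lambda$, which does not depend on the chart, is a non-zero constant on the connected set $\widetilde X\setminus\widetilde D$. After multiplying $f$ by a real number we have $\det(f_x,f_y,f)=2\lambda$. Since the area form of $G$ is $\Gamma$-invariant, $\det\rho=1$.

By \eqref{eq:structure}, the coefficient of $f$ in the second derivatives of $f$ is the form $G$. So $f$ is a hyperbolic affine sphere off $\widetilde D$, with Blaschke metric $G$. Finally,
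\[
(\widehat\nabla_{\partial_z}G)(\partial_z,\partial_z)=-2\,\frac Q\lambda\,G(\partial_{\bar z},\partial_z)=-2Q.\qedhere
\]
\end{proof}

By (i), the map $f$ never vanishes, so it has a projectivisation $[f]\colon\widetilde X\to\RP^2$.

\begin{lem}\label{lem:branch}
Near a point where $\widetilde D$ has multiplicity $m\ge0$, the map $[f]$ reads $\zeta\mapsto\zeta^{m+1}$ in a $C^1$ coordinate $\zeta$ and an affine chart of $\RP^2$.
\end{lem}

\begin{proof}
Centre $z$ at the point and take $\gamma=z^m$. By Lemma \ref{lem:sphere}(i), there is a real linear isomorphism $\R^3\cong\R\times\C$ that sends $f(0)$ to $(1,0)$ and $s\,p(0)+\bar s\,\bar p(0)$ to $(0,(m+1)s)$ for all $s\in\C$. Write $f=(f^0,f^1)$ accordingly. The first equation of \eqref{eq:system} gives
\[
df^0=O(|z|^{m+1}),\qquad df^1=d(z^{m+1})+O(|z|^{m+1}).
\]
Hence $f^1/f^0=z^{m+1}+R$, with $R=O(|z|^{m+2})$ and $dR=O(|z|^{m+1})$. For small $z\neq0$ put $\zeta=z\,(1+R/z^{m+1})^{1/(m+1)}$, using the principal root, and put $\zeta(0)=0$. Then $\zeta=z+O(|z|^2)$ and $d\zeta=dz+O(|z|)$. So $\zeta$ is a $C^1$ coordinate near $0$, and $f^1/f^0=\zeta^{m+1}$.
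\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma \ref{lem:branch}, the pair $([f],\rho)$ is a branched projective structure with branching divisor $D$. Conditions (i) and (ii) of Definition \ref{def:type} follow from Lemmas \ref{lem:sphere} and \ref{lem:metric} respectively. These lemmas also identify the conformal class and the Pick differential.
\end{proof}

\subsection{Prescribing the branching data}
It remains to exhibit admissible pairs. Distinct pairs give distinct affine spheres, since $D$ and $q$ can be read off from $f$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $D$ be effective of degree $n<2g-2$. Then $(D,q)$ is admissible for every $q\in H^0(X,K^3(-2D))$. As $\deg K^3(-2D)>2g-2$, this space has dimension $5g-5-2n$ by Riemann--Roch.

Now let $2g-2\le n\le3g-3$. A square root of $K^3$ has degree $3g-3\ge g$, so by Riemann--Roch it has a non-zero holomorphic section $s$. Choose an effective divisor $D\le\operatorname{div}(s)$ of degree $n$. The set $H^0(X,K^3(-2D))\setminus\{0\}$ contains $s^2$, and each of its elements forms an admissible pair with $D$. In both cases Theorem \ref{thm:C} provides the family.
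\end{proof}

\begin{rmk}\label{rmk:higgs}
The construction recovers all the structures of \cite{FR}, together with their holonomies. They are attached there to triples $(L,\gamma,\nu)$, where $L$ is a line bundle of degree $d\ne0$, $0\neq\gamma\in H^0(X,L^{-1}K)$ and $\nu\in H^0(X,L^2K)$, with $\nu\ne0$ if $d<0$. The pair $(\operatorname{div}\gamma,\gamma^2\nu)$ is then admissible, and $h=e^{-w}=|\gamma|^2/\lambda$ is a smooth Hermitian metric on $L$. By \eqref{eq:system},
\[
d\,(h\bar p,\,f,\,p)=(h\bar p,\,f,\,p)
\begin{pmatrix}
\partial\log h&h^{-1}\bar\gamma\,d\bar z&\nu\,dz\\
\gamma\,dz&0&h^{-1}\bar\gamma\,d\bar z\\
h^2\bar\nu\,d\bar z&\gamma\,dz&-\partial\log h
\end{pmatrix}.
\]
This is the matrix of $\nabla_H+\Phi+\Phi^{*H}$ for the cyclic Higgs field $\Phi$ on $L\oplus\mathcal O_X\oplus L^{-1}$ and the metric $H=\operatorname{diag}(h,1,h^{-1})$. So that connection is flat with holonomy $\rho$, and $f$ corresponds to the section $(0,1,0)$. In particular, \cite[Theorems C and E]{FR} also follow.
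\end{rmk}

\section{Anosov representations and the Barbot component}\label{sec:anosov}

We now turn to Theorem \ref{thm:B}. The limit curve represents one of the two elements of $\pi_1(\RP^2)$, and we treat the two cases in turn.

\subsection{Limit curves and convexity}
We identify the boundary $\partial\Gamma$ with $\RP^1$, on which $\Gamma$ acts through the Fuchsian representation $\rho_o$ of \S\ref{ssec:components}.

\begin{defn}
A representation $\rho\colon\Gamma\to\SL(3,\R)$ is \emph{Anosov} if the ratio of the two largest singular values of $\rho(\delta)$ grows at least exponentially with the word length of $\delta\in\Gamma$.
\end{defn}

Such a representation has discrete image and finite kernel. As $\Gamma$ is torsion-free, it is faithful. Moreover, see \cite{Lab06,BPS}, there are continuous $\rho$-equivariant \emph{limit maps} $\xi$ and $\xi^*$ from $\RP^1$ to the spaces of lines and of planes in $\R^3$, respectively, such that
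\begin{equation}\label{eq:transverse}
\xi(s)\subset\xi^*(t)\iff s=t.
\end{equation}
In particular, $\xi$ is injective. The next lemma is Barbot's; see \cite[Proposition 1.6]{KN} for a version in all dimensions.

\begin{lem}\label{lem:convex}
If $\rho$ is Anosov and $\xi\colon\RP^1\to\RP^2$ is null-homotopic, then $\rho$ is Hitchin.
\end{lem}

\begin{proof}
Lift $\xi$ to a continuous map $v$ from $\RP^1$ to the unit sphere of $\R^3$. For each $t$, choose a linear form $\varphi_t$ with kernel $\xi^*(t)$. By \eqref{eq:transverse}, the function $\varphi_t\circ v$ has no zero on the connected set $\RP^1\setminus\{t\}$, so we may take it to be positive there. For $t\ne t'$, the form $\varphi=\varphi_t+\varphi_{t'}$ is then positive on the whole image of $v$. Thus the image of $\xi$ is a compact subset of the affine chart $\{\varphi\ne0\}$.

Its convex hull in this chart is the projectivisation of the convex cone $C$ spanned by the image of $v$. For $\delta\in\Gamma$, the vector $\rho(\delta)v(s)$ is a non-zero multiple of $v(\delta s)$, and by continuity the sign of the factor does not depend on $s$. Hence $\rho(\delta)C=\pm C$, and the convex hull is invariant. Its interior $\Omega$ is non-empty, because a circle does not embed in an affine line.

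The projective automorphisms of the bounded convex domain $\Omega$ preserve its Hilbert metric and act properly on it. Since $\rho$ is discrete and faithful and $\Gamma$ is torsion-free, $\Omega/\rho(\Gamma)$ is an aspherical surface with fundamental group $\Gamma$. So there is a homotopy equivalence $S\to\Omega/\rho(\Gamma)$ inducing $\rho$. The target has non-zero second homology and is therefore closed, so this equivalence is homotopic to a diffeomorphism. Theorem \ref{thm:goldman} now shows that $\rho$ is Hitchin.
\end{proof}

\subsection{Cohomology of projective bundles}
From now on cohomology has coefficients in $\Z_2$. We recall the projective bundle formula \cite[Chapter 17, \S2]{Hus}, which is often taken as the definition of the Stiefel--Whitney classes. Let $W\to S$ be a real vector bundle of rank $r$, and let $x\in H^1(\PP(W))$ be the first Stiefel--Whitney class of the tautological line bundle. Then $x$ restricts to the generator of $H^1(\RP^{r-1})$ on each fibre, $H^*(\PP(W))$ is a free $H^*(S)$-module with basis $1,x,\dots,x^{r-1}$, and
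\[
x^r+w_1(W)\,x^{r-1}+\dots+w_r(W)=0.
\]
Recall also that $\beta^2=0$ for all $\beta\in H^1(S)$, because $S$ is orientable.

The following proposition is the key step. It does not assume that $\rho$ is Anosov.

\begin{prop}\label{prop:cubic}
Let $\rho\colon\Gamma\to\SL(3,\R)$ be a representation. If there is a continuous $\rho$-equivariant map $\xi\colon\RP^1\to\RP^2$ which is not null-homotopic, then $w_2(\rho)=w_2(V)$.
\end{prop}

\begin{proof}
Let $E$ be the flat bundle of $\rho$. By equivariance, $\mathrm{id}\times\xi$ descends to a map of bundles over $S$,
\[
\Xi\colon\ \PP(V)=(\widetilde S\times\RP^1)/\Gamma\longrightarrow(\widetilde S\times\RP^2)/\Gamma=\PP(E).
\]
Let $x$ and $y$ be the tautological classes of $\PP(V)$ and $\PP(E)$. Both $V$ and $E$ are orientable and $H^3(S)=0$, so the projective bundle formula reads
\[
x^2=w_2(V),\qquad y\,\big(y^2+w_2(E)\big)=0.
\]
As $\xi$ is not null-homotopic, $\Xi^*y$ is non-zero on a fibre. Thus $\Xi^*y=x+\beta$ for some $\beta\in H^1(S)$, and $(\Xi^*y)^2=x^2+\beta^2=w_2(V)$. Applying $\Xi^*$ to the cubic relation, we get
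\[
0=(x+\beta)\big(w_2(V)+w_2(E)\big)=x\,\big(w_2(V)+w_2(E)\big),
\]
again because $H^3(S)=0$. Since $x$ belongs to a basis of $H^*(\PP(V))$ over $H^*(S)$, we conclude that $w_2(E)=w_2(V)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\rho$ be Anosov and not Hitchin. By Lemma \ref{lem:convex}, its limit curve is not null-homotopic. Proposition \ref{prop:cubic} gives $w_2(\rho)=w_2(V)\equiv g-1\pmod2$. Thus $\rho$ and $\rho_o\oplus1$ are non-Hitchin representations with the same $w_2$. By Theorem \ref{thm:hitchin} they lie in the same component, which is the Barbot component.
\end{proof}

\end{document}
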